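\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ld}{\mathcal{L}^\dagger}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tbar}{\overline{T}}
\newcommand{\Oe}{\Omega_{\rm ext}}
\newcommand{\Ke}{K_{\rm ext}}
\newcommand{\dist}{\operatorname{dist}}

\title{Mean--return-time isochrons of planar stochastic oscillators\\ with arbitrarily degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean--return-time (MRT) phase of a noisy oscillator is built from sections to which trajectories come back, after one turn, in a mean time independent of the starting point. Cao, Lindner and Thomas proved that the boundary value problem for this phase is uniquely solvable when the noise is nonsingular, and suggested that this hypothesis might be unnecessary. We show that in the plane it can be dropped, with no bracket or smoothness condition in its place. A continuous Feller process on a compact annulus has a unique MRT function as soon as it has a unique stationary distribution, rotates on average in the positive direction, and is not confined in equilibrium to a simple closed curve. A slight relaxation of the last condition is necessary and sufficient for existence under every change of time scale. We also prove that every section with constant mean return time lies in a level set of this function. The main tool is a Poincar\'e--Bendixson alternative for Markov processes. We extend existence and uniqueness to unbounded domains, and show that the planar theorem is false in every dimension $n\ge3$.
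\end{abstract}

\section{Introduction}

Many rhythms in physics and biology are noisy, and some exist only because of noise. To describe such a rhythm by a single variable one needs a notion of phase. For a hyperbolic limit cycle of a differential equation, the curves of equal phase, or isochrons, can be defined either through the convergence of trajectories or through return times \cite{Guc}. With noise the two definitions separate. The first leads to the asymptotic phase of Thomas and Lindner \cite{TL}. The second leads to the proposal of Schwabedal and Pikovsky \cite{SP}, that an isochron is a section for which the mean time to return after one turn is the same from every point.

Cao, Lindner and Thomas \cite{CLT} (henceforth CLT) turned this proposal into a boundary value problem. They considered a diffusion on an annulus with reflecting walls, and sought a function $T$ that solves the backward equation $\Ld T=-1$ and drops by the mean period $\tbar$ over each turn. Their Theorem 3.1 states that $T$ exists and is unique up to a constant, provided the coefficients are $C^2$, the noise is nonsingular, the stationary density is unique and the mean flux is positive.

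The MRT phase has since been computed for isotropic oscillators \cite{HTL}, compared with the asymptotic phase \cite{PLT}, and applied to channel noise \cite{PT} and to phase reduction \cite{Hou}. Engel and Kuehn \cite{EK} developed a pathwise counterpart, and Adams \cite{Ada} studied the mean frequency. To our knowledge, the theorem of CLT is still the most general existence and uniqueness result stated for this phase. It leaves two questions open. First, many models have fewer noise sources than variables. Remark 4 of \cite{CLT} suggests, on numerical evidence, that nonsingularity may not be needed. Second, the theorem gives uniqueness among solutions of the equation, whereas the definition of \cite{SP} calls for uniqueness among sections.

The usual approach to the first question would be to assume smooth coefficients and H\"ormander's bracket condition, deduce recurrence \cite{AK}, and solve a Poisson equation \cite{GM}. That exchanges one nondegeneracy hypothesis for another. We show here that in the plane no such hypothesis is needed. The only obstruction is a stationary distribution carried by a simple closed curve that the process does not reach in bounded mean time. Outside that case, the MRT function exists for every continuous Feller process with a unique stationary distribution and positive mean rotation, and its level sets account for all MRT sections.

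The proof replaces ellipticity by the fact that planar paths are forced to cross. It draws on three older ideas. Intersection of paths implies that bounded harmonic functions are constant; see Benjamini, Curien and Georgakopoulos \cite{BCG} for this and for a converse on planar graphs. Our Lemma \ref{lem:meet} is a quantitative form of that implication. The link between the Poisson equation and uniform ergodicity goes back to Lin \cite{Lin}. Comparing a lifted orbit with its translate is familiar from Poincar\'e--Bendixson and Aubry--Mather theory. The main new step is Proposition \ref{prop:PB}.

The paper proceeds as follows. In \S\ref{sec:model} we describe the model and define MRT functions and sections. In \S\ref{sec:proof} we state and prove the main theorem. In \S\ref{sec:examples} we work out two classes of examples. In \S\ref{sec:unbounded} we remove the walls and treat the oscillator with polarized noise that motivated Remark 4 of \cite{CLT}. In \S\ref{sec:ndim} we turn to higher dimensions, and we close with a summary.

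\section{Model and formulation of the problem}\label{sec:model}

\subsection{The class of oscillators}

Let $\T=\R/2\pi\mathbb Z$, and let $\Omega$ be a compact subset of the cylinder $\T\times\R$, with angle $\alpha$, amplitude $\beta$ and flat distance $d$. Write $\Oe\subset\R^2$ for the unwrapped domain and $\sigma(\alpha,\beta)=(\alpha+2\pi,\beta)$ for the shift by one turn. Functions on $\Omega$ are identified with $\sigma$-invariant functions on $\Oe$. We make one standing assumption.
\begin{enumerate}
\item[(H)] $X$ is a time-homogeneous Markov process on $\Omega$ with continuous paths, and its law $\P_x$ on $C([0,\infty),\Omega)$ depends weakly continuously on the starting point $x$.
\end{enumerate}
Such a process is strong Markov and has at least one stationary distribution. Its lift to $\Oe$ is written $X_t=(\alpha_t,\beta_t)$. We denote the semigroup by $P_t$, the resolvent by $R_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$, and the supremum norm by $\|\cdot\|$.

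The principal example is the It\^o equation on $\Omega=\T\times[-1,1]$,
\begin{equation}\label{eq:sde}
dX=f(X)\,dt+g(X)\,dW+\eta(X)\,dk .
\end{equation}
Here $f$ and $g$ are Lipschitz, and $\G=gg^\intercal$ may have any rank at any point. The field $\eta$ is $C^2$ on the walls $\beta=\pm1$ and points strictly inward, and the continuous nondecreasing process $k$ grows only on the walls. By \cite[\S5]{DI}, this equation has a unique strong solution, and solutions driven by the same noise satisfy
\begin{equation}\label{eq:lip}
\E\sup_{t\le1}d(X^x_t,X^y_t)^2\le C\,d(x,y)^2 .
\end{equation}
Thus (H) holds. The boundary condition of CLT is the conormal choice $\eta=\mp(\G_{21},\G_{22})$ at $\beta=\pm1$, which is admissible when $g$ is $C^2$ and $\G_{22}>0$ on the walls.

\subsection{MRT functions, time changes and sections}

Let $u$ be continuous on $\Oe$ with $u\circ\sigma-u$ constant, and let $h\in C(\Omega)$. We write $\Ld u=h$ if $u(X_t)-\int_0^th(X_s)\,ds$ is a martingale under every $\P_x$. This relation is preserved under uniform limits, and $\Ld R_\lambda h=\lambda R_\lambda h-h$. The next lemma supplies integrability, together with a regularized angle.

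\begin{lemma}\label{lem:wind}
For each $t$ we have $\sup_x\E_x\sup_{s\le t}|\alpha_s-\alpha_0|^2<\infty$. The functions
\[
q(x)=\E_x[\alpha_1-\alpha_0],\qquad \alpha^*(x)=\int_0^1\E_x\alpha_s\,ds
\]
are continuous, $\alpha^*-\alpha$ is periodic, and $\Ld\alpha^*=q$.
\end{lemma}

\begin{proof}
The laws $\P_x$ form a compact, hence tight, family. So for some $\delta>0$, from any starting point, the angle moves by $1$ before time $\delta$ with probability at most $1/2$. By the strong Markov property it moves by $j$ with probability at most $2^{-j}$, and the moment bound follows. Continuity follows from (H) and uniform integrability. Finally,
\[
\E_x\alpha^*(X_t)-\alpha^*(x)=\int_0^t\E_x[\alpha_{s+1}-\alpha_s]\,ds=\int_0^tP_sq(x)\,ds.\qedhere
\]
\end{proof}

An \emph{MRT function} is a continuous function $T$ on $\Oe$ such that, for some constant $\tbar>0$,
\begin{equation}\label{eq:mrt}
\Ld T=-1,\qquad T-T\circ\sigma=\tbar .
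\end{equation}
The MRT phase is then $-2\pi T/\tbar$.

A \emph{time change} of $X$ follows the same paths with the clock $\int_0^tc(X_s)\,ds$, where $c\in C(\Omega)$ is positive. In \eqref{eq:sde} this replaces $f,g$ by $f/c,\ g/\sqrt c$. By optional stopping, an MRT function of the time-changed process is the same as a solution of
\begin{equation}\label{eq:mrtc}
\Ld T_c=-c,\qquad T_c-T_c\circ\sigma=\tbar_c>0 .
\end{equation}
The \emph{mean rotation} of a stationary distribution $\nu$ is $\omega(\nu)=\E_\nu[\alpha_1-\alpha_0]=\nu(q)$. Since $T_c+\tbar_c\alpha/2\pi$ is periodic, taking the $\P_\nu$-expectation of the increment of $T_c$ over unit time gives
\begin{equation}\label{eq:period}
\tbar_c\,\omega(\nu)=2\pi\,\nu(c).
\end{equation}

A \emph{section} is the relative boundary $S$ of a relatively open set $\D\subset\Oe$, its upstream side, such that for some $a>0$
\[
\Oe\cap\{\alpha<-a\}\subset\D\subset\{\alpha<a\},\qquad \overline{\D}\subset\sigma\D .
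\]
Every continuous graph $\alpha=\gamma(\beta)$ across the annulus is an example. The return time from $x\in S$ is the exit time from $\sigma\D$, which is the first hitting time of $\sigma S$. Following \cite{SP}, we call $S$ an \emph{MRT section} if the mean return time is finite and the same for all $x\in S$.

\subsection{Relation to the boundary value problem}

For \eqref{eq:sde}, the problem of CLT reads
\begin{equation}\label{eq:pde}
f\cdot\nabla T+\tfrac12\sum_{i,j}\G_{ij}\partial_i\partial_jT=-1,\qquad \eta\cdot\nabla T=0\ \text{ at }\beta=\pm1,\qquad T-T\circ\sigma=\tbar .
\end{equation}
On $C^2$ functions we also write $\Ld$ for the differential operator on the left. By It\^o's formula, each $C^2$ solution of \eqref{eq:pde} is an MRT function. Under the hypotheses of CLT their solution is $C^2$ by Schauder theory, so it is the function constructed below.

Conversely, each MRT function is a viscosity solution of \eqref{eq:pde}. Indeed, suppose that $\varphi\in C^2$, that $T-\varphi$ has a local maximum at $x$, that $\Ld\varphi(x)<-1$, and that $\eta\cdot\nabla\varphi(x)<0$ in case $x$ lies on a wall. Let $\tau$ be the smaller of $1$ and the exit time from a small ball about $x$. Then
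\[
\E_x\varphi(X_\tau)-\varphi(x)<-\E_x\tau=\E_xT(X_\tau)-T(x),
\]
contradicting the maximum. Minima are treated in the same way.

Finally, $\omega/2\pi$ is the flux $\overline J$ of CLT. To see this, let the reflection be conormal, and let $\rho$ be a $C^2$ stationary density with current $J$. Choose a $C^2$ function $\vartheta$ with $\vartheta-\alpha$ periodic and $\eta\cdot\nabla\vartheta=0$ on the walls. Since $J$ is divergence free and tangent to the walls,
$\omega=\int\rho\,\Ld\vartheta=\int J\cdot\nabla\vartheta=\int J_1=2\pi\overline J$.

\section{Proof of existence and uniqueness of the isochrons}\label{sec:proof}

For a closed set $K\subset\Omega$, let $\tau_K$ be its first hitting time. Call $K$ an \emph{exceptional cycle} if it is a simple closed curve and $\sup_x\E_x\tau_K=\infty$.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Under {\rm(H)}, the following are equivalent.
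\begin{enumerate}
\item[(i)] Every time change of $X$ has an MRT function.
\item[(ii)] $X$ has exactly one stationary distribution $\mu$, its mean rotation $\omega$ is positive, and its support $K$ is not an exceptional cycle.
\item[(iii)] $X$ has exactly one stationary distribution $\mu$, its mean rotation $\omega$ is positive, and there is a constant $C$ such that
\begin{equation}\label{eq:U}
\|R_\lambda h\|\le C\|h\|\qquad\text{for all $\lambda>0$ and all $h\in C(\Omega)$ with $\mu(h)=0$.}
\end{equation}
\end{enumerate}
When these conditions hold:
\begin{enumerate}
\item[(a)] The MRT function $T$ of $X$ is unique up to an additive constant, and $\tbar=2\pi/\omega$.
\item[(b)] From every point of a level set $\{T=s\}$, the mean time to reach $\sigma\{T=s\}$ is $\tbar$.
\item[(c)] A section is an MRT section if and only if $T$ is constant on it. Its mean return time is then $\tbar$.
\end{enumerate}
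\end{theorem}

In particular, the boundary of $\{T>s\}$ is an MRT section for every $s$. The support of a continuous density has interior points, so it is not a simple closed curve. This gives the theorem of CLT with its ellipticity assumption A3 deleted and with Lipschitz in place of $C^2$ coefficients.

\begin{corollary}\label{cor:CLT}
Suppose that \eqref{eq:sde} has a unique stationary distribution, and that this distribution has a continuous density and positive mean rotation. Then an MRT function exists and {\rm(a)--(c)} hold, whatever the rank of $\G$.
\end{corollary}

Besides the Jordan curve theorem, the proof uses three topological results.
\begin{enumerate}
\item[(T1)] In a rectangle, a path from the left side to the right side meets every path from the bottom to the top.
\item[(T2)] If $F\subset\R^2$ is closed and connected, every component of $\R^2\setminus F$ has connected boundary. This is the Brouwer property of the plane \cite[Ch.~II]{Wil}.
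\item[(T3)] Let $\preceq$ be a total order on a separable metric space for which all sets $\{z:z\preceq w\}$ and $\{z:z\succeq w\}$ are closed. Then there is a continuous, strictly increasing real function on that space \cite{Deb}.
\end{enumerate}

\subsection{Paths that meet}

Two paths \emph{meet} if they have a point in common, not necessarily visited at the same time. We say that $X$ has the \emph{meeting property} if there are $t_0,p>0$ and a Borel set $\M\subset C([0,t_0],\Omega)$ such that $\P_x(\M)\ge p$ for all $x$, and any two members of $\M$ meet.

\begin{lemma}\label{lem:meet}
The meeting property implies that the stationary distribution is unique and that \eqref{eq:U} holds.
\end{lemma}

\begin{proof}
Let $\|h\|\le1$ and $u=R_\lambda h$, so that $\|\Ld u\|\le2$. Start the process at a point where $u$ is minimal. Then
\[
u(X_t)-\min u+2(t_0-t),\qquad 0\le t\le t_0,
\]
is a nonnegative supermartingale with initial value $2t_0$. By the maximal inequality, it reaches $\Lambda=3t_0/p$ with probability less than $p$. Hence $\M$ contains a path along which $u\le\min u+\Lambda$. Likewise, $\M$ contains a path along which $u\ge\max u-\Lambda$. These two paths meet, so $\max u-\min u\le2\Lambda$.

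Every stationary $\nu$ satisfies $\nu(h)=\lambda\nu(u)$. The values of $\nu(h)$ for two such distributions therefore differ by at most $2\Lambda\lambda$ for every $\lambda>0$, which proves uniqueness. If $\mu(h)=0$, then $\mu(u)=0$, and so $\|u\|\le2\Lambda$.
\end{proof}

\begin{lemma}\label{lem:U}
Let $\mu$ be a stationary distribution with support $K$, and suppose that \eqref{eq:U} holds.
\begin{enumerate}
\item[(1)] For each $h\in C(\Omega)$ with $\mu(h)=0$ there is $u\in C(\Omega)$ with $\Ld u=-h$.
\item[(2)] A bounded Borel function $h$ on $\Omega$ with $P_th=h$ for all $t$ is constant.
\item[(3)] $\sup_x\E_x\tau_K<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu(h)=0$, the resolvent identity gives $\|R_\lambda h-R_{\lambda'}h\|\le C^2|\lambda-\lambda'|\,\|h\|$. So $R_\lambda h$ converges uniformly as $\lambda\to0$, and the limit solves (1).

Next, \eqref{eq:U} gives $|\lambda R_\lambda h(x)-\mu(h)|\le2C\lambda\|h\|$ for all continuous $h$. This is a bound in total variation, so it holds for bounded Borel $h$ as well, and (2) follows. Taking $h=1_K$ and fixing a small $\lambda$, we get $\E_xe^{-\lambda\tau_K}\ge\lambda R_\lambda1_K(x)\ge1/2$ for all $x$. Hence $\P_x(\tau_K\le t)\ge1/4$ for some $t$ and all $x$, and the Markov property yields (3).
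\end{proof}

\subsection{A Poincar\'e--Bendixson alternative}

A \emph{line} is a continuous map $\gamma:\R\to\R^2$ with $\alpha(\gamma(t))\to\pm\infty$ as $t\to\pm\infty$. It may intersect itself, and we use the same symbol for its range. A line meets each closed vertical band in a compact set. Hence one component $U^+(\gamma)$ of $\R^2\setminus\gamma$ contains all sufficiently high points of every vertical line, and one component $U^-(\gamma)$ contains all sufficiently low points. The two are distinct by (T1).

\begin{lemma}\label{lem:cross}
Let $\gamma_1,\gamma_2$ be lines such that $\gamma_1$ meets $U^+(\gamma_2)$ and $\gamma_2$ meets $U^+(\gamma_1)$. Then there are $t>0$ and $\varepsilon\in(0,1)$ such that any two paths $\gamma_1',\gamma_2'$ on $[-t,t]$, uniformly within $\varepsilon$ of $\gamma_1,\gamma_2$ respectively, meet. The same holds with $U^-$ in place of $U^+$.
\end{lemma}

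\begin{proof}
For $\{i,j\}=\{1,2\}$, choose $s_i$ with $\gamma_i(s_i)\in U^+(\gamma_j)$. Choose a curve $\ell_i$ that starts at $\gamma_i(s_i)$, avoids $\gamma_j$, and ends in an upward vertical ray. Take $R$ so large that $\ell_i\subset\{|\alpha|<R-1\}$ and
\[
\alpha(\gamma_i(s))<R-1\ \text{ for }s\le s_i,\qquad \alpha(\gamma_i(s))>-R+1\ \text{ for }s\ge s_i .
\]
Take $t$ with $\alpha(\gamma_i(-t))<-R-1$ and $\alpha(\gamma_i(t))>R+1$, and take $\varepsilon<1$ with $2\varepsilon<\dist(\ell_i,\gamma_j)$.

Follow $\gamma_i'$ backward and forward from time $s_i$ until it first reaches $|\alpha|=R$. This gives a subpath $\delta_i$ that crosses the band $|\alpha|\le R$ from left to right. The segment from $\gamma_i'(s_i)$ to $\gamma_i(s_i)$, followed by $\ell_i$, joins $\delta_i$ to the top of the band and avoids $\delta_j$.

Suppose that $\delta_1$ and $\delta_2$ are disjoint. The lowest point of $\delta_1\cup\delta_2$ on $\{\alpha=0\}$ belongs to $\delta_1$, say. The vertical ray below that point, the path $\delta_1$, and its connection to the top then cross the band from bottom to top without meeting $\delta_2$. This contradicts (T1).
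\end{proof}

The next result does not use compactness of $\Omega$.

\begin{proposition}\label{prop:PB}
Let $X$ satisfy {\rm(H)} on a closed set $\Omega\subset\T\times\R$. Let $\mu$ be an ergodic stationary distribution with support $K$, such that $\E_\mu\sup_{t\le1}|\alpha_t-\alpha_0|<\infty$ and $\omega(\mu)>0$. Then at least one of the following holds.
\begin{enumerate}
\item[(A)] For some $t$ there is an open set $O\subset C([0,t],\Omega)$ with $\P_\mu(O)>0$, any two members of which meet.
\item[(B)] $K$ is a simple closed curve.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (A) fails, and let $\Ke\subset\R^2$ be the lift of $K$. Let $\xi$ be the two-sided stationary process, lifted so that $\alpha_0\in[0,2\pi)$. Almost surely $\xi\subset\Ke$, and by the ergodic theorem $\xi$ is a line. Also almost surely, for each open disc $B$ from a countable base that meets $\Ke$, the projected path visits the projection of $B$ at arbitrarily large positive and negative times. Consequently,
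\begin{equation}\label{eq:visit}
\xi\text{ meets }\sigma^jB\text{ for some }j>0\text{ and for some }j<0 .
\end{equation}

\emph{Step 1: the regions above and below $\xi$ are not random.}
Almost surely, the projection of $\xi$ lies in the support of its own law. For such a path, the pair $\xi,\sigma\xi$ cannot satisfy the hypothesis of Lemma \ref{lem:cross}. If it did, let $O$ be the $\varepsilon$-neighborhood of the projection of $\xi|_{[-t,t]}$. Each member of $O$ has one lift close to $\xi$ and another close to $\sigma\xi$. Any two members would therefore meet, and by stationarity (A) would hold.

So either $\xi$ avoids $U^+(\sigma\xi)=\sigma U^+(\xi)$, or $\sigma\xi$ avoids $U^+(\xi)$. By connectedness, one of the sets $U^+(\xi)$ and $\sigma U^+(\xi)$ contains the other. Thus $\sigma^jU^+(\xi)\subset U^+(\xi)$ for all $j>0$ or for all $j<0$. In view of \eqref{eq:visit}, $U^+(\xi)$ contains no basic disc that meets $\Ke$, so it is disjoint from $\Ke$.

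The boundary of $U^+(\xi)$ lies in $\xi\subset\Ke$. Hence $U^+(\xi)$ is a component of $\R^2\setminus\Ke$, namely the one that contains all high points of $\{\alpha=0\}$. It therefore equals a fixed $\sigma$-invariant set $U^+$, almost surely. In the same way $U^-(\xi)=U^-$. The closed $\sigma$-invariant set
\[
\Gamma=\partial U^+\cup\partial U^-\subset\Ke
\]
is then almost surely \emph{contained in} $\xi$.

\emph{Step 2: the points of $\Gamma$ are visited in a fixed order.}
For distinct $z,w\in\Gamma$, write $z\prec w$ if the lifted process started at $z$ visits $w$ almost surely. This relation is $\sigma$-invariant.

Let $F\subset\Gamma$ be compact. Since $\sup_{t\le0}\alpha_t<\infty$, we can fix $j$ such that the event
\[
A=\{\xi((-\infty,0])\cap\sigma^jF=\emptyset\}
\]
has positive probability. On $A$, almost surely, every point of $\sigma^jF$ is visited at a positive time. For $z\in F$, the strong Markov property at the first visit to $\sigma^jz$ has two consequences. First,
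\begin{equation}\label{eq:trans}
\P_z(\alpha_t\to+\infty)=1 .
\end{equation}
Second, let $w\in F\setminus\{z\}$. If, with positive probability, $A$ occurs and $\sigma^jz$ is visited before the first visit to $\sigma^jw$, then $z\prec w$. In particular, any two distinct points of $\Gamma$ are comparable.

We cannot have $z\prec w\prec z$, because the process would then return to $z$ at arbitrarily large times, contrary to \eqref{eq:trans}. Transitivity follows from the strong Markov property. So $\preceq$ is a total order. Moreover, almost surely on $A$, the first visits to the points of any given countable subset of $\sigma^jF$ occur in this order.

\emph{Step 3: the order is closed.}
Let $z_n\to z$ in $\Gamma$, and let $w\in\Gamma$. Suppose that $w\preceq z_n$ for all $n$. The path from $w$ almost surely contains every $z_n$, and its range is closed by \eqref{eq:trans}. It therefore contains $z$, so $w\preceq z$.

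Suppose instead that $z_n\preceq w$ for all $n$, and take $F=\{z,w,z_1,z_2,\dots\}$ in Step 2. Almost surely on $A$, the compact piece of $\xi$ between time $0$ and the first visit to $\sigma^jw$ contains every $\sigma^jz_n$. It therefore contains $\sigma^jz$, so $z\preceq w$.

By (T3), there is a continuous, strictly increasing function $\phi:\Gamma\to\R$.

\emph{Step 4: $\Gamma$ is a simple curve and equals $\Ke$.}
By \eqref{eq:trans}, $\alpha$ is bounded below on $\{z:z\succeq w\}$ for each $w\in\Gamma$. Hence $\sigma^{-j}z\prec w$ for all large $j$. Using the symmetry between $z$ and $w$, and $\sigma$-invariance, we obtain
\begin{equation}\label{eq:cofinal}
\sigma^{-j}w\prec z\prec\sigma^jw\qquad\text{for all $z,w\in\Gamma$ and all $j\ge j_0(z,w)$.}
\end{equation}
In particular $w\prec\sigma w$. The set $\partial U^+$ is nonempty and $\sigma$-invariant, and it is connected by (T2). So $\phi(\partial U^+)$ is an interval, and by \eqref{eq:cofinal} this interval is all of $\phi(\Gamma)$.

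Fix $w\in\Gamma$, and let $I=\{z:w\preceq z\preceq\sigma w\}$. The set $\Gamma_0=\Gamma\cap\{0\le\alpha\le2\pi\}$ is compact, since $\Gamma$ is closed and lies in a line. It has a least and a greatest element, so by \eqref{eq:cofinal} only finitely many sets $\sigma^j\Gamma_0$ meet $I$. Thus $I$ is compact, and $\phi$ maps it homeomorphically onto an interval. It follows that $\Gamma=\bigcup_j\sigma^jI$ is a line without self-intersections, whose projection is a simple closed curve.

By the Jordan curve theorem on the sphere, $\R^2\setminus\Gamma$ has exactly two components. The sets $U^+$ and $U^-$ are distinct, open, connected and disjoint from $\Gamma$, and their boundaries lie in $\Gamma$. They are therefore these two components. Since both avoid $\Ke$, we conclude that $\Ke=\Gamma$, and (B) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use two standard consequences of (H) and compactness. If $\mu$ is the only stationary distribution, then it is ergodic and
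\begin{equation}\label{eq:cesaro}
\frac1t\int_0^tP_sh\,ds\to\mu(h)\quad\text{uniformly, for each }h\in C(\Omega),
\end{equation}
because every weak limit of time averages, from arbitrary starting points, is stationary. Also, the process started in $K$ stays in $K$, because $P_t\dist(\cdot,K)$ is continuous and nonnegative and has $\mu$-integral zero.

\medskip\noindent\emph{(ii) implies (iii).}
By Lemma \ref{lem:meet} it suffices to verify the meeting property. Suppose first that $K$ is not a simple closed curve, and let $O$ be given by Proposition \ref{prop:PB}. The function $x\mapsto\P_x(O)$ is lower semicontinuous and has positive $\mu$-integral. It therefore dominates a bounded continuous function $h\ge0$ with $\mu(h)>0$. By \eqref{eq:cesaro}, there is $t_1$ such that for each $x$ some $s\le t_1$ satisfies
\[
\P_x(X_{s+\cdot}\in O)\ge P_sh(x)\ge\mu(h)/2 .
\]
Let $\M$ be the open set of paths that contain a member of $O$ beginning at some time $s\le t_1$. This set has the required properties.

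Suppose next that $K$ is a simple closed curve and $\sup_x\E_x\tau_K<\infty$. Fix $z\in K$. Along all paths in the arc $K\setminus\{z\}$, the change of angle is bounded by one constant $\Lambda$. By Lemma \ref{lem:wind} and \eqref{eq:cesaro}, there is $t$ with $\E_x[\alpha_t-\alpha_0]\ge\Lambda+1$ for all $x$. The second moments are bounded, so $\P_x(\alpha_t-\alpha_0>\Lambda)$ is bounded away from zero. Applying this after $\tau_K$, we see that the process visits $z$ within a fixed time, with probability bounded away from zero. Let $\M$ be the set of paths that do so.

\medskip\noindent\emph{(iii) implies (i).}
Given $c$, put $\tbar_c=2\pi\mu(c)/\omega$ and $h=c-\tbar_c\,q/2\pi$. Then $\mu(h)=0$, so Lemma \ref{lem:U} provides $u\in C(\Omega)$ with $\Ld u=-h$. The function $T_c=u-\tbar_c\,\alpha^*/2\pi$ solves \eqref{eq:mrtc}.

\medskip\noindent\emph{(i) implies (iii) and (ii).}
By \eqref{eq:period}, every stationary $\nu$ has $\omega(\nu)=2\pi/\tbar_1>0$, and hence $\nu(c)=\tbar_c/\tbar_1$ for all $c$. So there is only one stationary distribution $\mu$.

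Let $\mu(h)=0$ and $\|h\|<1$, and take $c=1+h$. Then $\tbar_c=\tbar_1$, so $u=T_c-T_1$ is periodic and $\Ld u=-h$. Consequently $R_\lambda h=u-\lambda R_\lambda u$ is bounded uniformly in $\lambda$. The uniform boundedness principle gives \eqref{eq:U}. By Lemma \ref{lem:U}(3), $K$ is not an exceptional cycle.

\medskip\noindent\emph{Proof of (a).}
The value of $\tbar$ is fixed by \eqref{eq:period}. The difference of two MRT functions is thus a function $h\in C(\Omega)$ with $P_th=h$, and it is constant by \eqref{eq:cesaro}.

\medskip\noindent\emph{Proof of (b).}
Let $\tau$ be the exit time from a relatively open set $\D\subset\Oe$ on which $T$ is bounded below. We claim that
\begin{equation}\label{eq:dynkin}
\E_x\tau=T(x)-\E_xT(X_\tau)<\infty\qquad(x\in\D).
\end{equation}
Stopping the martingale $N_t=T(X_t)-T(X_0)+t$ at $\tau\wedge t$ shows that $\E_x\tau\le T(x)-\inf_\D T$. By Lemma \ref{lem:wind}, $\E_yN_1^2$ is bounded in $y$. Orthogonality of increments then gives, for every integer $n$,
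\begin{equation}\label{eq:L2}
\E_xN_{\tau\wedge n}^2\le\E_x\sum_{0\le j<\tau}\E_{X_j}N_1^2\le C(1+\E_x\tau).
\end{equation}
So the stopped martingale is uniformly integrable, and \eqref{eq:dynkin} follows. For (b), take $\D=\{T>s-\tbar\}$ and note that $\sigma\{T=s\}=\{T=s-\tbar\}$.

\medskip\noindent\emph{Proof of (c).}
If $T$ is constant on a section $S$, then \eqref{eq:dynkin} shows that the mean return time is $\tbar$.

Conversely, let $S$ have upstream side $\D$ and constant mean return time $m$. Let $\tau_j$ be the exit time from $\sigma^j\D$, for $j\in\mathbb Z$. For $x\in\sigma^j\D$, the strong Markov property gives $\E_x\tau_{j+1}=\E_x\tau_j+m$. Therefore
\[
h(x)=T(x)-\E_x\tau_j+jm=\E_xT(X_{\tau_j})+jm
\]
does not depend on $j$, as long as $x\in\sigma^j\D$. This defines a Borel function on $\Oe$.

On $\sigma^jS$ we have $|T+j\tbar|\le\max_S|T|$. Letting $j\to\infty$ forces $m=\tbar$, and then $h$ is bounded and $\sigma$-invariant. Evaluating the definition with index $j+1$ shows that $h=T+j\tbar$ on $\sigma^jS$. Thus $h(x)=\E_xh(X_{\tau_j})$ for $x\in\sigma^j\D$, and the Markov property gives $h(x)=\E_xh(X_{t\wedge\tau_j})$. Since $\tau_j\to\infty$, we obtain $P_th=h$. By Lemma \ref{lem:U}(2), $h$ is constant. As $h=T$ on $S$, the proof is complete.\qed

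\section{Detailed examples}\label{sec:examples}

\subsection{Oscillators with noise in the amplitude}

CLT assume both that each variable is noisy and that the noise matrix is nonsingular. If we keep only the condition on the amplitude, even the uniqueness of the stationary distribution need not be assumed.

\begin{proposition}\label{prop:radial}
Suppose that $\G_{22}>0$ throughout $\Omega$ in \eqref{eq:sde}. An MRT function exists if and only if some stationary distribution has positive mean rotation. In that case all the statements in Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{eq:period}. Conversely, let $\omega(\nu)>0$. By Lemma \ref{lem:meet} it is enough to verify the meeting property.

For large $A$, both functions $\Ld e^{\pm A\beta}$ are bounded below by a positive constant, and reflection at $\beta=\mp1$ increases $e^{\pm A\beta}$. So the mean time to reach either wall is bounded. By Lemma \ref{lem:wind}, there are $t_1$ and $\Lambda$ with the following property. From any point, with probability at least $1/2$, the path on $[0,t_1]$ touches both walls and its angle ranges over an interval of length at most $\Lambda$. Call such a path a \emph{rung}. Call a path \emph{long} if its angle ranges over an interval of length greater than $\Lambda+4\pi$. By (T1), every rung meets every long path in $\Omega$.

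Let $F$ be the set of points from which the path almost surely never becomes long. This set is closed by (H) and invariant by the Markov property. If it were nonempty, it would contain a rung. Every long path would then enter $F$, and almost surely the angle would stay bounded from then on. But by the ergodic theorem, $\alpha_t\to\infty$ with positive $\P_\nu$-probability. So $F$ is empty.

The open sets $\{x:\P_x(X|_{[0,n]}\text{ is long})>1/n\}$ therefore increase to $\Omega$, and by compactness one of them equals $\Omega$. Take for $\M$ the paths that consist of a rung followed by a long path of duration $n$.
\end{proof}

\subsection{Oscillators with an exceptional cycle}\label{ssec:cycle}

Theorem \ref{thm:main} says that in the presence of an exceptional cycle some time change has no MRT function. The process itself may or may not have one. On $\T\times[-1,1]$, consider
\[
d\alpha=(2+\beta)\,dt+\sqrt{2D}\,dW,\qquad d\beta=-\beta^m\,dt,\qquad D\ge0,\quad m\in\{1,3\}.
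\]
The only stationary distribution is uniform on the exceptional cycle $\beta=0$, and $\omega=2$. For $m=1$, the function $T=-(\alpha+\beta)/2$ is an MRT function. For $m=3$ there is none, since its existence would make $\E_x[\alpha_t-\alpha_0]-2t$ bounded. That quantity equals $\int_0^t\beta_s\,ds$, which diverges when $\beta_0\ne0$. For $D=0$ this is the known loss of asymptotic phase at a nonhyperbolic cycle \cite{CL}.

Slow attraction is essential to this failure.

\begin{proposition}\label{prop:exp}
Suppose that \eqref{eq:sde} has a unique stationary distribution, with support $K$ and mean rotation $\omega>0$. Suppose also that $\E_x\dist(X_t,K)\le Ce^{-\gamma t}$ for some $\gamma>0$ and all $x,t$. Then an MRT function exists, and {\rm(a)} and {\rm(b)} hold.
\end{proposition}

\begin{proof}
The function $h=q-\omega$ is Lipschitz. Indeed, the angular increments of two solutions differ by at most twice their maximal distance as long as that distance is below $1$. By \eqref{eq:lip}, the complementary event has probability $O(d(x,y)^2)$, and on it we use the Cauchy--Schwarz inequality and Lemma \ref{lem:wind}.

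The process restricted to $K$ satisfies (H) and (ii), and hence \eqref{eq:U}. Fix $\lambda$ so small that $Q=\lambda R_\lambda$ has norm at most $1/2$ on the functions in $C(K)$ with mean zero. Iterating \eqref{eq:lip} gives $\E\,d(X^x_t,X^y_t)\le Ce^{Lt}d(x,y)$ for some $L>0$. Fix $0<\theta<\min(1,\lambda/L)$. By Jensen's inequality, $Q$ is bounded on the H\"older space $C^\theta(\Omega)$, with some norm $\Lambda$. Comparing $y$ with a nearest point of $K$, we find
\[
|Q^jh(y)|\le C\big(2^{-j}+\Lambda^j\dist(y,K)^\theta\big).
\]
The attraction hypothesis gives $\|Q^i\dist(\cdot,K)^\theta\|\le C\varrho^i$, where $\varrho=\lambda/(\lambda+\gamma\theta)<1$. Choose $m$ with $\Lambda\varrho^m\le1/2$. Then $\|Q^{(m+1)j}h\|\le C2^{-j}$, with $C$ independent of $j$.

Since $Q$ is a contraction on $C(\Omega)$, the series $u=\lambda^{-1}\sum_{n\ge1}Q^nh$ converges uniformly. The identity $\Ld Q=\lambda(Q-1)$ shows that $\Ld u=-h$. So $T=-(\alpha^*+u)/\omega$ is an MRT function. The proofs of (a) and (b) used only existence and the uniqueness of the stationary distribution.
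\end{proof}

\section{Extension to unbounded domains}\label{sec:unbounded}

Reflecting walls are often an artifact of the numerical method. Consider now $dX=f\,dt+g\,dW$ on the whole cylinder $\T\times\R$, with locally Lipschitz coefficients. Assume that there are constants $a,b,C>0$ and a $C^2$ function $V\ge1$ with compact sublevel sets, such that
\begin{equation}\label{eq:lyap}
\Ld(V^2)\le2b-2aV^2,\qquad f_1^2+\G_{11}\le CV^2 .
\end{equation}
Then the process does not explode, (H) holds, and a stationary distribution exists. Every stationary distribution integrates $V^2$. Moreover $\Ld V\le b-aV$, and
\begin{equation}\label{eq:mom}
P_tV\le e^{-at}V+b/a,\qquad P_tV^2\le e^{-2at}V^2+b/a .
\end{equation}
Put $\|h\|_V=\sup|h|/V$. By uniform integrability, $P_t$ and $R_\lambda$ preserve the space of continuous functions with finite norm. MRT functions are defined by \eqref{eq:mrt}, as before.

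\begin{theorem}\label{thm:unb}
Assume \eqref{eq:lyap}. Suppose that the stationary distribution $\mu$ is unique, that $\omega=\mu(f_1)>0$, and that the support of $\mu$ is not a simple closed curve. Then there is an MRT function with $\|T+\tbar\alpha/2\pi\|_V<\infty$. It is unique in this class up to an additive constant, $\tbar=2\pi/\omega$, and {\rm(b)} holds.
\end{theorem}

\begin{proof}
Put $C_0=2+b/a$ and $A=(C_0+1)/a$, and let $F=\{V\le Ab\}$. By tightness, \eqref{eq:cesaro} holds uniformly on $F$ for bounded continuous $h$. Proposition \ref{prop:PB} applies, so the argument for (ii) $\Rightarrow$ (iii) gives the meeting property for starting points in $F$, with some $t_0,p,\M$.

Let $h$ be continuous with $\|h\|_V\le1$ and $\mu(h)=0$, and let $u=R_\lambda h$. By \eqref{eq:mom},
\[
|u|\le V/a+b/(a\lambda),\qquad |\Ld u|=|\lambda u-h|\le C_0V .
\]
Since $A>1/a$, the function $u+AV$ attains its minimum $m_-$ at some point $x$. With $w=u+AV-m_-\ge0$, the process
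\[
w(X_t)+\int_0^t\big(V(X_s)-Ab\big)\,ds
\]
is a supermartingale, and under $\P_x$ it starts at zero. Taking expectations, dividing by $t$ and letting $t\to0$ shows that $x\in F$. Also, $w(X_t)+Ab(t_0-t)$ is a nonnegative supermartingale on $[0,t_0]$. As in Lemma \ref{lem:meet}, $\M$ contains a path along which $u\le m_-+\Lambda$, where $\Lambda=2Abt_0/p$. Likewise it contains a path along which $u\ge m_+-\Lambda$, where $m_+=\max(u-AV)$. Hence $m_+-m_-\le2\Lambda$, which gives
\[
|u(y)-u(z)|\le2\Lambda+AV(y)+AV(z)\qquad\text{for all }y,z .
\]
Integrating in $z$ against $\mu$ yields \eqref{eq:U} in the norm $\|\cdot\|_V$.

The proof of Lemma \ref{lem:U}(1) now gives $u$ with $\|u\|_V<\infty$ and $\Ld u=\omega-f_1$. Then $T=-(\alpha+u)/\omega$ is an MRT function. For any MRT function in the stated class, \eqref{eq:period} fixes $\tbar$. The difference $h$ of two of them therefore satisfies $h-\mu(h)=\lambda R_\lambda(h-\mu(h))$, which tends to zero with $\lambda$.

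In the proof of (b), only the last inequality of \eqref{eq:L2} changes. We now have $\E_yN_1^2\le CV(y)^2$. Summing the inequality $(1-e^{-2a})V^2\le V^2-P_1V^2+b/a$ along the path gives
\[
\E_x\sum_{0\le j<\tau}V(X_j)^2\le C\big(V(x)^2+1+\E_x\tau\big)<\infty,
\]
which suffices.
\end{proof}

\subsection*{The Stuart--Landau oscillator with polarized noise}

The singular example of \cite{SP} and \cite[\S4.3]{CLT} is the Stratonovich system
\[
d\theta=(\omega_0+r\cos\theta-\kappa r^2)\,dt+\sqrt{2D}\sin\theta\circ dW,\qquad
dr=r(1-r^2)\,dt+\sqrt{2D}\,r\cos\theta\circ dW .
\]
We take $\omega_0>0$, $\kappa\ge0$ and $0<D<1$, and work on the whole punctured plane with $(\alpha,\beta)=(\theta,\log r)$. Since
\[
\Ld r^m=mr^m\big(1-r^2-D\sin^2\theta+mD\cos^2\theta\big),
\]
condition \eqref{eq:lyap} holds with $V^2=r^4+r^{-1}$.

By the support theorem \cite{SV}, the support of any stationary distribution is invariant under the forward flow of the drift field and under the full flow of the noise field. The orbits of the noise field are the rays $\theta=0,\pi$ and the arcs $r=\text{const}\cdot|\sin\theta|$, all of which accumulate at $r=0$. Near $r=0$ the drift carries a point through a full turn. So every such support contains the ray $\theta=0$, and is not a simple closed curve.

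On that ray, for small $r$, the two fields are linearly independent. A point at which the drift and noise fields generate a Lie algebra of full rank lies in the support of at most one ergodic distribution; this is a standard consequence of H\"ormander's theorem (cf.\ \cite{AK}). The stationary distribution is therefore unique, and Theorem \ref{thm:unb} applies whenever $\omega>0$.

Finally, $\mu(\Ld\log r)=0$ gives $\mu(r^2)\le1$, so that $\omega\ge\omega_0-\kappa-1-D/2$. This proves $\omega>0$ when $\omega_0>\kappa+1+D/2$. For the values $\omega_0=1.99$, $\kappa=1$ simulated by CLT, we have not proved that $\omega>0$; there the positivity of the flux remains a numerical observation.

\section{Extension to $n$-dimensional oscillators}\label{sec:ndim}

In the proof of Theorem \ref{thm:main}, planarity was used only to pass from (ii) to (iii). For a process satisfying (H) on any compact $\Omega\subset\T\times\R^{n-1}$, conditions (i) and (iii) therefore remain equivalent, and they imply (a)--(c). The meeting property together with positive mean rotation remains sufficient. Corollary \ref{cor:CLT}, however, has no analogue in the higher-dimensional setting of \cite[\S5]{CLT}.

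\begin{theorem}\label{thm:3d}
For every $n\ge3$ there are a compact convex body $B\subset\R^{n-1}$ and a diffusion on $\T\times B$, with $C^\infty$ coefficients and conormal reflection, that has the following properties. Its stationary distribution is unique and has a $C^\infty$ density, its mean rotation is positive, and it has no MRT function.
\end{theorem}

\begin{proof}
We use Kolmogorov's small-divisor construction for flows on a torus \cite{Kol}. Let $n=3$, and let $B$ be the disc of radius $2$, with polar coordinates $(r,\phi)$. Choose a Liouville number $\varrho$, integers $j_m$, and integers $2\le k_1<k_2<\cdots$, such that
\[
0<\epsilon_m:=|j_m+\varrho k_m|\le k_m^{-m}.
\]
Let $\chi(r)$ be smooth, equal to $1$ near $0$, and zero for $r\ge1/2$. Let $\psi(r)=e^{-1/(r-1)}$ for $r>1$, and $\psi(r)=0$ otherwise. Consider
\[
d\alpha=dt,\qquad d\beta=(\beta+\varrho\beta^\perp)\,dt+\chi(r)\,dW+\psi(r)\frac{\beta}{r}\,dW',
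\]
where $W$ and $W'$ are independent Brownian motions in dimensions two and one. Reflect normally at $r=2$, where the normal and conormal directions agree. Call the generator $\Ld_0$.

Since $\Ld_0r^2=2r^2+2\chi^2+\psi^2$ is bounded away from zero, the process enters $\{r>1\}$, and it never leaves that set. There $(\alpha,\phi)$ moves with the constant velocity $(1,\varrho)$. The radius is an autonomous, positive recurrent diffusion on $(1,2]$, with stationary density
\[
\rho_0(r)\propto\psi(r)^{-2}\exp\Big(-\int_r^22s\,\psi(s)^{-2}\,ds\Big),
\]
which vanishes to infinite order at $r=1$. The law of the radius converges to $\rho_0$, and $\varrho$ is irrational. So the only stationary distribution $\mu_0$ is the product of $\rho_0$ with the uniform measure in $(\alpha,\phi)$.

Now change time by
\[
c=1+\delta\,\zeta(r)\sum_m\epsilon_m\cos(j_m\alpha+k_m\phi).
\]
Here $\zeta$ is smooth, zero near $0$ and equal to $1$ for $r\ge1$, and $\delta>0$ is small enough that $c>0$. The function $c$ is smooth, because $|j_m|=O(k_m)$ and $\epsilon_m\le k_m^{-m}$. The new process has the unique stationary distribution $c\mu_0$, and its mean rotation is $1$.

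If this process had an MRT function $T$, then $u=T+\alpha$ would be periodic and would satisfy $\Ld_0u=1-c$. The continuous function $\bar u(\alpha,\phi)=\int u\,\rho_0\,dr$ would then satisfy
\[
\bar u(\alpha+t,\phi+\varrho t)-\bar u(\alpha,\phi)=-\delta\int_0^t\sum_m\epsilon_m\cos\big(j_m(\alpha+s)+k_m(\phi+\varrho s)\big)\,ds .
\]
Its Fourier coefficient at $(j_m,k_m)$ would have modulus $\delta/2$ for every $m$, contradicting Bessel's inequality.

For $n>3$, adjoin independent reflecting Brownian motions in $[0,1]$ before changing time, and average over these coordinates too.
\end{proof}

\section{Summary and conclusions}

In the plane, the MRT phase needs no nondegeneracy of the noise. Given a unique stationary distribution with positive mean rotation, either the equilibrium is confined to a simple closed curve, or the paths cross often enough to determine the phase. Theorem \ref{thm:main} gives the exact condition for existence under all time changes, and shows that the sections of Schwabedal and Pikovsky are precisely those on which the MRT function is constant. For the Lipschitz equation \eqref{eq:sde} with a unique, positively rotating equilibrium, existence can fail only at a closed curve that attracts more slowly than exponentially in mean (Proposition \ref{prop:exp}), and there it sometimes does fail. In three or more dimensions, even a unique and smooth stationary density is not enough.

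Several questions remain. For a slowly attracting exceptional cycle, we have no geometric criterion that decides existence for one given time scale. Our MRT function is continuous and solves \eqref{eq:pde} in the martingale and viscosity senses. We make no claim about its further regularity under degenerate noise, or that its level sets are simple curves. Finally, we have not studied whether the iterative algorithm of \cite{SP} converges, although Theorem \ref{thm:main}(c) identifies the sections that it is designed to find.

\end{document}
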